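\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathsf Z}
\newcommand{\T}{\mathsf T}
\newcommand{\B}{\mathsf B}
\newcommand{\E}{\mathsf E}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RCAo}{\mathsf{RCA}_0^\omega}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\QFDC}{\mathsf{QF}\text{-}\mathsf{DC}}
\newcommand{\NIN}{\mathsf{NIN}}
\newcommand{\NINa}{\mathsf{NIN}_{\mathsf{alt}}}
\newcommand{\NINo}{\mathsf{NIN}_{\omega_1}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\rig}{\mathsf{rig}}
\newcommand{\ab}{\mathsf{ab}}
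\newcommand{\css}{\operatorname{css}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\MM}{\mathfrak M}

\begin{document}
\title[Large cardinals in Reverse Mathematics]{Large cardinals in Reverse Mathematics: the uncountability of the reals and its relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In higher-order Reverse Mathematics, the uncountability of $\R$ is the statement that there is no injection from $[0,1]$ to $\N$. We study the same statement for other classical collections and show that $\ZFC$ cannot settle how these statements are related. Over the standard system $\Z_2^\omega+\QFAC^{0,1}$, the uncountability of $\omega_1$ fails to imply that of $\R$ \emph{if and only if} $\ZFC$ is consistent. Over the same system, `there are uncountably many graphs' fails to imply `there are uncountably many rigid graphs' \emph{if and only if} $\ZFC$ is consistent with a proper class of $\omega$-Erd\H{o}s cardinals. Yet all four statements are provable, without choice, in a conservative extension of second-order arithmetic. We also give a general criterion for coanalytic classes of countable structures. The main tool is a generic injection into $\N$ over Solovay's model that yields no new functions on the ordinals.
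\end{abstract}

\maketitle

\section{Introduction}
\subsection{Summary}\label{summary}
Cantor discovered two uncountable collections: the real numbers (\cite{cantor1}) and the countable ordinals (\cite{cantor2}). The first has been studied in Kohlenbach's higher-order Reverse Mathematics (RM hereafter) via the following principles.
\begin{itemize}
\item $\NIN$: there is no injection from $[0,1]$ to $\N$.
\item $\NINa$: there is no \emph{height function} on $[0,1]$, i.e.\ no $H:[0,1]\to\N$ such that $\{x:H(x)<n\}$ is finite for all $n$.
\end{itemize}
Normann and Sanders show in \cite{NS} that $\NIN$ is provable in $\Z_2^\Omega$, a conservative extension of second-order arithmetic, but not in
\[
\T:=\Z_2^\omega+\QFAC^{0,1},
\]
which has full second-order comprehension and countable choice. Sanders shows in \cite{big} that $\NINa$ is equivalent to many theorems about regulated functions. He argues that the uncountability of $\R$ is therefore a robust `big' system, and notes that no weaker principle with interesting equivalences is known.

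In this paper, we keep the notion of uncountability and vary the collection. All structures below are countably infinite and are counted up to isomorphism. A structure is \emph{rigid} if its only endomorphism is the identity.
\begin{itemize}
\item $\NINo$: there is no injection from the well-orders to $\N$.
\item $\NIN_\gr$: there is no injection from the graphs to $\N$.
\item $\NIN_\rig$: there is no injection from the rigid graphs to $\N$.
\item $\NIN_\ab$: there is no injection from the torsion-free abelian groups with endomorphism ring $\mathbb Z$ to $\N$.
\end{itemize}
These are elementary theorems, all provable in $\Z_2^\Omega$, and the last three follow from $\NIN$. One expects the implications between such theorems to be settled by a proof or by a model built in $\ZFC$. This expectation turns out to be wrong.

Let $\T^+$ be $\T$ plus dependent choice and primitive recursion for reals (see Section~\ref{rm}). Throughout, $\B$ is any theory with $\T\subseteq\B\subseteq\T^+$.

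\begin{thm}\label{A}
The following are equivalent.
\begin{enumerate}
\item $\ZFC$ is consistent.
\item $\B+\NINo$ does not prove $\NIN$.
\item $\B+\NINo$ does not prove $\NINa$.
\item Neither of $\NIN$ and $\NINo$ implies the other over $\B$.
\end{enumerate}
\end{thm}

This is also a result about classical analysis. By Theorem \ref{equiv}, $\NINo$ is equivalent to the Cantor--Baire stationary principle. By \cite[\S3.3]{big}, $\NINa$ is equivalent over $\T^+$ to the statement that every regulated function has a point of continuity. Hence the former theorem fails to imply the latter over $\T^+$ precisely when $\ZFC$ is consistent.

For graphs and groups, the required strength is much greater.

\begin{thm}\label{Bthm}
The following are equivalent.
\begin{enumerate}
\item $\ZFC$ is consistent with a proper class of $\omega$-Erd\H{o}s cardinals.
\item $\B+\NIN_\gr$ does not prove $\NIN_\rig$.
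\item $\B+\NINo$ does not prove $\NIN_\rig$.
\item $\B+\NINo$ does not prove $\NIN_\ab$.
\end{enumerate}
\end{thm}

Item (b) compares two weak consequences of $\NIN$ that mention only countable graphs. By G\"odel's second incompleteness theorem, it cannot be proved in $\ZFC$, or even in $\ZFC$ plus a weakly compact cardinal, unless that theory is inconsistent.

Both results are related to the following criterion. The notion `persistently short' is defined in Section \ref{advanced}. Roughly, it says that only set many members of $K$ have a Scott sentence in the ground model, also after collapsing any cardinal.

\begin{thm}\label{C}
Let $K$ be a $\Pi^1_1$ class of countable structures such that $\T$ proves $\NIN\to\NIN_K$. Then $\B+\NINo$ does not prove $\NIN_K$ if and only if the theory $\ZFC+{}$`$K$ is persistently short' is consistent.
\end{thm}

Along the way, we find natural principles below $\NIN$: $\NIN_\gr$ and $\NIN_\rig$ are unprovable in $\T^+$, and they are strictly weaker than $\NIN$ if $\ZFC$ is consistent (Corollaries \ref{unprov} and \ref{weaker}). The role of the base theory is discussed in Remark \ref{limit}.

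\subsection{Specker's theorem and related results}
We discuss the closest earlier work and the ideas that we take from it.

First of all, Specker showed in $\ZF$ that if $\omega_1$ is regular and does not inject into $\R$, then it is inaccessible in $L$ (\cite{specker}). Solovay's model provides the converse (\cite{solovay}). The lower bound in Theorem \ref{A} adapts Specker's argument. In his setting, the statement that fails is a consequence of the Axiom of Choice. In higher-order arithmetic, Cheng and Schindler show that Harrington's principle is equiconsistent with $\ZFC$ over $\Z_2$, and with a remarkable cardinal over $\Z_3$ (\cite{CS}); that principle is not a theorem of $\ZFC$. We know of no earlier non-implication of this strength between natural theorems that are both provable in $\Z_2^\Omega$. Artificial examples, like $\NIN\vee\mathrm{Con}(\ZFC)$, are of course easy to produce.

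Secondly, the link between $\omega$-Erd\H{o}s cardinals and rigidity goes back to Silver (\cite{silver}) and Shelah (\cite{shelah}), with further results in \cite{ES,GS}. Shelah and Ulrich use the absence of these cardinals to reduce graphs to torsion-free abelian groups (\cite{SU}), and Theorem \ref{reduction} follows their pattern. Shortness is due to Ulrich, Rast, and Laskowski (\cite{URL}).

Thirdly, the known models of $\T+\neg\NIN$ from \cite{NS,NS2} are built in $L$ using Gandy selection. They cannot serve our purpose, as $\NINo$ fails in them. Instead, we combine a term model, as in \cite{hunter}, with a Mathias-style forcing. The main new step is Theorem \ref{key}. Its amalgamation of conditions from mutually generic extensions is in the spirit of balanced forcing (\cite{LZ}).

\subsection{Preliminaries and definitions}
Our metatheory is $\ZFC$. In set-theoretic arguments, a \emph{real} is an element of $\N^\N$, and $(u)_n$ is the $n$-th column of the real $u$.

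\subsubsection{Reverse Mathematics}\label{rm}
We assume familiarity with the base theory $\RCAo$ from \cite{kohlenbach}. The system $\Z_2^\omega$ adds Feferman's $\mu$ and, for each $k$, a functional $\mathsf S_k^2$ deciding $\Sigma^1_k$-formulas. The system $\Z_2^\Omega$ adds to $\RCAo$ Kleene's $\exists^3$, which decides whether a type two functional has a zero. Both are conservative over $\Z_2$ (\cite{hunter}). We also use the following, where $\varphi$ is quantifier-free with parameters of any type.
\begin{itemize}
\item $\QFAC^{0,1}$: if $(\forall n^0)(\exists f^1)\varphi(n,f)$, there is $(f_n)_{n\in\N}$ with $(\forall n)\varphi(n,f_n)$.
\item $\QFDC^{1,1}$: if $(\forall n^0,f^1)(\exists g^1)\varphi(n,f,g)$, there is $(f_n)_{n\in\N}$ such that we have $(\forall n)\varphi(n,f_n,f_{n+1})$.
\item $(\mathbf R_1)$: there is a functional $\mathbf R_1$ with $\mathbf R_1(F,g,0)=g$ and $\mathbf R_1(F,g,n+1)=F(n,\mathbf R_1(F,g,n))$ for all $g^1$ and $F^{0\to1\to1}$.
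\end{itemize}
The last two are considered in \cite{NS2}. Note that $\QFDC^{1,1}$ implies $\QFAC^{0,1}$. We put $\T^+:=\T+\QFDC^{1,1}+(\mathbf R_1)$. This system contains the base theory of \cite{big}.\footnote{By $\QFDC^{1,1}$, a set of reals that is not covered by a finite sequence contains an infinite sequence of distinct reals. With the pigeonhole principle and $\QFAC^{0,1}$, this yields the principle $\mathsf{FIN}$ from \cite{big}.}

In $\T$, any map on the reals that is second-order definable, with real parameters, is given by a functional. Moreover, $\T$ proves the second-order choice scheme. Coding sets by well-founded trees, it therefore interprets $\ZFC^-+{}$`every set is countable', where $\ZFC^-$ includes Collection but not Power Set (\cite[VII.3]{simpson}, \cite{KL}). We accordingly use set-theoretic language in $\T$. Each $L[z]$, for $z$ a real, satisfies $\ZFC^-$. We use \emph{Shoenfield's theorem} in L\'evy's form: a true $\Sigma_1$-statement with parameters hereditarily countable in $L[z]$ has a witness that is hereditarily countable in $L[z]$.

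\subsubsection{Some basic definitions}
A \emph{class} $K$ is a collection of structures with domain $\N$, in a fixed computable relational language, defined by a $\Pi^1_1$-formula without parameters. Such structures are coded by reals.

\begin{defi}
The principle $\NIN_K$ states that there is no $Y^2$ such that, for all $A,A'\in K$, we have $Y(A)=Y(A')\leftrightarrow A\cong A'$.
\end{defi}

The principles in Section \ref{summary} arise from the class of well-orders and the classes $\gr$, $\rig$, and $\ab$. Graphs are undirected and loopless, and a group is given by the graph of its addition. A \emph{word} is a structure $(\N,S,\{0\},X)$ with $S$ the successor relation and $X\subseteq\N$. For the class of words, $\NIN_K$ says that $2^\N$ does not inject into $\N$, which is equivalent to $\NIN$ (see \cite[\S3.2]{big}).

\subsubsection{Some advanced definitions: Scott sentences and Erd\H{o}s cardinals}\label{advanced}
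We write $\css(A)$ for the canonical Scott sentence of a structure $A$ (\cite[VII.6]{barwise}, \cite[\S3]{URL}). The map $\css$ is $\Sigma_1$ and absolute between transitive models of $\ZFC^-$. Countable structures are isomorphic iff they have the same Scott sentence. The Scott formulas of the tuples in $A$ lie in the transitive closure $\trcl(\css(A))$. For countable $A$, two tuples have the same Scott formula iff an automorphism maps one to the other. A \emph{$K$-type} is a set $\css(A)$ with $A\in K$.

\begin{defi}[$\ZFC$]
A set $\phi$ is a \emph{potential $K$-type} if $\Col(\omega,\trcl\{\phi\})$ forces that $\phi$ is a $K$-type. The class $K$ is \emph{short} if its potential types form a set. It is \emph{persistently short} if, for all $\lambda$, $\Col(\omega,\lambda)$ forces that $K$ is short.
\end{defi}

Being a $K$-type is a $\Sigma_1$-property, and the collapse is homogeneous. Shoenfield's theorem thus yields the following.
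\begin{itemize}
\item[$(*)$] If every set is countable and $L[z]\models\ZFC$, then $\phi\in L[z]$ is a $K$-type iff it is a potential $K$-type in the sense of $L[z]$.
\end{itemize}
By upward absoluteness, a persistently short class is persistently short in $L$.

Finally, $\kappa\to(\omega)^{<\omega}_\gamma$ means that every $f:[\kappa]^{<\omega}\to\gamma$ has an infinite \emph{homogeneous} set $H$, i.e.\ $f$ is constant on $[H]^n$ for each $n$. We work with the axiom
\[
\E:\quad\text{for every ordinal $\gamma$ there is $\kappa$ with $\kappa\to(\omega)^{<\omega}_\gamma$}.
\]
Over $\ZFC$, it is equivalent to the existence of a proper class of $\omega$-Erd\H{o}s cardinals (see \cite{wilson}). If $f$ has no infinite homogeneous set, the tree of finite homogeneous sets has a rank function, so $f$ has no such set in any outer model.

\section{Uncountability beyond the reals}
\subsection{The countable ordinals}
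We show that $\NINo$ has equivalents in analysis, much like $\NINa$. An \emph{$\omega_1$-sequence} of numbers, reals, or closed sets is a functional whose value at a well-order of $\N$ depends only on the order type. We write $x_\alpha$ for the value at type $\alpha\geq\omega$. Closed sets are given by second-order codes. Note that a well-order of type $\alpha$ arithmetically yields well-orders of type $\alpha+1$ and of each infinite type $\beta<\alpha$.

\begin{thm}[$\T$]\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $\NINo$.
\item There is no $\omega_1$-sequence $H$ of numbers such that, for each $n$, only finitely many $\alpha$ satisfy $H(\alpha)<n$.
\item An $\omega_1$-sequence of non-negative reals with bounded finite sums has a term equal to zero.
\item There is no strictly increasing $\omega_1$-sequence in $[0,1]$.
\item \textup{(Cantor--Baire)} For a decreasing $\omega_1$-sequence of closed sets $C_\alpha\subseteq[0,1]$, there is $\alpha$ with $C_\alpha=C_{\alpha+1}$.
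\end{enumerate}
\end{thm}
\begin{proof}
We argue by contraposition throughout. For (a)$\to$(b), map $\alpha$ to the pair consisting of $H(\alpha)$ and the number of $\beta<\alpha$ with $H(\beta)=H(\alpha)$. This is an injection. For (b)$\to$(c), given positive terms $a_\alpha$, let $H(\alpha)$ be the least $n$ with $a_\alpha>2^{-n}$. For (c)$\to$(d), put $a_\alpha:=x_{\alpha+1}-x_\alpha$. For (d)$\to$(a), given an injection $Y$, put $x_\alpha:=\sum_{\omega\leq\beta<\alpha}2^{-Y(\beta)-1}$.

For (a)$\to$(e), map $\alpha$ to the first rational open interval that meets $C_\alpha$ but not $C_{\alpha+1}$. This is again an injection. For (e)$\to$(d), put $C_\alpha:=[x_\alpha,1]$.
\end{proof}

The system $\Z_2^\Omega$ proves $\NINo$. Indeed, given an injection $Y$, use $\exists^3$ to form the relation $\{(Y(\alpha),Y(\beta)):\alpha<\beta\}$. It is a well-order, since a descending sequence would yield one inside a single well-order. Every well-order embeds into it, which is impossible.

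\subsection{Graphs and groups}
We need to code structures by graphs. The following is a version of the classical construction of Hedrl\'in and Pultr (see \cite[Ch.~4]{HN}).

\begin{lem}[$\T$]\label{coding}
For any countable relational language, there is an arithmetical map $\Gamma$ from structures to graphs such that $A\cong A'$ iff $\Gamma(A)\cong\Gamma(A')$, and $A$ is rigid iff $\Gamma(A)$ is rigid.
\end{lem}
\begin{proof}
Let $J$ be the graph on $\N$ whose edges are $\{0,9\}$ and all $\{i,j\}$ with $|i-j|\in\{1,2,6\}$. Its triangles are exactly the sets $\{i,i+1,i+2\}$.

First of all, $J$ is rigid. For an endomorphism $h$, both $h(i)$ and $h(i+3)$ complete the edge $\{h(i+1),h(i+2)\}$ to a triangle, so $h(i+3)-h(i)\in\{0,\pm3\}$. Since $h(i)$ and $h(i+6)$ are adjacent, their difference is $\pm6$. Thus $h(i+3)-h(i)$ is non-zero and constant on each residue class modulo $3$. As $h\geq0$, it equals $3$. Hence $h(i)$ is the least vertex of the triangle $\{h(i),h(i+1),h(i+2)\}$ for all $i$, and $h$ is a translation. The edge $\{0,9\}$ now forces $h$ to be the identity.

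Secondly, let $A$ have relations $R_m$. We add the following vertices to $J$: the elements of $A$, which all get one colour; a vertex $(m,t)$ of colour $(m,0)$ for each $t=(t_1,\dots,t_r)\in R_m$; and vertices $(m,t,i)$ of colour $(m,i)$ for $1\leq i\leq r$. Join $(m,t,i)$ to $(m,t)$ and to $t_i$. Number the colours, and join each vertex of colour $c$ to $40c+20$ and $40c+40$ in $J$. This defines $\Gamma(A)$.

No new vertex lies in a triangle. Hence a homomorphism $\Gamma(A)\to\Gamma(A')$ maps $J$ into $J$, and is the identity there. It preserves colours, since the common neighbours of $40c+20$ and $40c+40$ are the vertices of colour $c$. If it sends $(m,t)$ to $(m,t')$, it must send $(m,t,i)$ to $(m,t',i)$, and $t_i$ to $t_i'$. So it is induced by a unique homomorphism $A\to A'$. Conversely, each homomorphism $A\to A'$ induces one, compatibly with composition.
\end{proof}

\begin{cor}[$\T$]\label{easy}
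We have the implications
\[
\NINa\to\NIN\to\NIN_\rig\to\NIN_\gr,\qquad \NINo\to\NIN_\gr,\qquad \NIN\to\NIN_\ab.
\]
\end{cor}
\begin{proof}
An injection is a height function. Next, apply $\Gamma$ to words, which are rigid, and to well-orders. For the final implication, given $X\in2^\N$, let $P_X$ be the set of primes whose index codes an initial segment of $X$. The subgroup of $\mathbb Q$ generated by $\{1/p:p\in P_X\}$ has endomorphism ring $\mathbb Z$. If the groups for $X$ and $X'$ are isomorphic, then $P_X$ and $P_{X'}$ differ finitely, so $X=X'$.
\end{proof}
The second, third, and final implications also hold in $\Z_2^\Omega$, by the same proof.

\section{Main results: uncountability and consistency strength}
\subsection{Introduction}
We build models of $\T^+$ by adding an injection to a model of set theory (Sections \ref{term} and \ref{generic}). Over Solovay's model, the injection yields no new $\omega_1$-sequences of numbers (Section \ref{solovay}). We then prove Theorems \ref{A}, \ref{C}, and \ref{Bthm} in Sections \ref{proofA}, \ref{proofC}, and \ref{proofB}.

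\subsection{Preliminary results}\label{term}
Fix a countable model $M$ of $\ZFC^-+{}$`every set is countable'. It may be ill-founded. Let $\mathsf N$ and $\mathsf R$ be its natural numbers and reals. `Definable' means definable in $M$ with parameters.

\begin{defi}
A \emph{procedure} is a pair $\Phi=(\delta,F)$, where $\delta$ is an ordinal of $M$ and $F$ is a definable function that maps a real and a sequence of reals to a real. For any $Y:\mathsf R\to\mathsf N$, a \emph{$Y$-run} of $\Phi$ on $x$ is a sequence of reals $(a_j)_{j<\delta}\in M$ such that
\[
a_j(n)=Y((u_j)_n)\text{ for all $n$},\qquad\text{where }u_j=F(x,(a_i)_{i<j}).
\]
The reals $(u_j)_n$ are the \emph{queries of round $j$}. The \emph{output} $\Phi^Y(x)$ is $F(x,(a_j)_{j<\delta})$, or its first entry when a number is required. We call $Y$ \emph{amenable} if every procedure has a $Y$-run on every input.
\end{defi}

Runs are unique, by induction in $M$. It is essential that $\delta$ does not depend on the input. For amenable $Y$, the maps $\Phi^Y$ include $Y$ and all definable maps on $\mathsf R$. They are closed under the following operations.
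\begin{itemize}
\item Composition and pairing: concatenate the runs, using $\delta+\delta'$ rounds.
\item Application to all columns of a real: merge the queries of each round.
\item Forming the sequence of all finite iterates: use $\delta\cdot\omega$ rounds.
\end{itemize}

\begin{lem}\label{termmodel}
For amenable $Y$, there is a model $\MM(Y)$ of $\Z_2^\omega+(\mathbf R_1)$ with numbers $\mathsf N$ and reals $\mathsf R$ that contains $Y$, and whose type two objects all have the form $\Phi^Y$.
\end{lem}
\begin{proof}
Consider the typed $\lambda$-calculus with constants for the elements of $\mathsf N$ and $\mathsf R$, the arithmetical operations, the recursor $\mathbf R_0$ of $\RCAo$, and $\mu$, $\mathsf S^2_k$, $Y$, $\mathbf R_1$. Interpret it in the full type structure over $\mathsf N$. The constants $\mathbf R_0$, $\mu$, $\mathsf S_k^2$ have their meaning from $M$. They and $Y$ return $0$ on arguments outside $M$. Let $\mathbf R_1(F,g,\cdot)$ be the sequence in $M$ that satisfies the recursion equations, if there is one, and zero otherwise. There is at most one such sequence, by induction in $M$.

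Let $t$ be a term of type $0$ whose free variables have type level at most $1$. We claim that its value is computed by a procedure, as these variables range over $M$. We may assume that $t$ is in long normal form, say $t=c\,s_1\dots s_m$ with $c$ a constant or variable. Since $c$ has level at most $3$, each $s_i$ is $\lambda\vec x.t_i$ with $\vec x$ of level at most $1$ and $t_i$ of type $0$. So the induction hypothesis applies to $t_i$. If $c$ has level at most $2$, we compute all values of the $s_i$ in parallel, and then apply $Y$ or a definable map. If $c$ is $\mathbf R_1$, we iterate the procedure for $s_1$, with a counter; this also shows that the required sequence exists in $M$. The claim follows. In particular, closed terms of type $1$ denote elements of $\mathsf R$.

Now take the extensional collapse of the closed terms. Put $s\sim_0t$ if their values agree, and $s\sim_{\sigma\to\tau}t$ if $sa\sim_\tau tb$ for all closed $a\sim_\sigma b$. At level at most $1$, this is equality of values. Each constant is related to itself; for $\mathbf R_1$, note that it depends only on $F\restriction(\mathsf N\times\mathsf R)$. By the fundamental lemma of logical relations, every closed term is related to itself. The classes form an extensional type structure $\MM(Y)$ in which the constants satisfy their defining axioms.

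A quantifier-free formula is equivalent to an equation $t=0$. Quantifier-free induction thus holds because $\lambda n.t$ denotes a real of $M$, and $\QFAC^{1,0}$ holds by $\mu$.
\end{proof}

\subsection{A generic injection}\label{generic}
Fix a class $K$, and assume that $M$ satisfies the scheme of dependent choice.

A \emph{condition} is a pair $(p,P)\in M$, where $p$ is an injection from a set of $K$-types to $\N$, and $P\subseteq\N$ is infinite and disjoint from the range of $p$. We say that $(q,Q)$ \emph{extends} $(p,P)$ if $q\supseteq p$, $Q\subseteq P$, and all values of $q\setminus p$ lie in $P$.

We view $p$ as a partial oracle. It answers a query $u\in K$ with $p(\css(u))$, if this is defined, and a query $u\notin K$ with $0$. We write $\Phi^p(x)$ for the output of the $p$-run on $x$, if this run exists. This notion is definable in $M$.

As $M$ is countable, there is a sequence of conditions $(p_i,P_i)$, each extending the previous one, that meets every definable dense class. The union $Y$ of the corresponding oracles is called \emph{generic for $K$}.

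\begin{thm}\label{gen}
If $Y$ is generic for $K$, then $Y$ is total and amenable, and $\MM(Y)$ satisfies $\T^++\neg\NIN_K$.
\end{thm}
\begin{proof}
All density arguments take place in $M$. First of all, fix $\Phi=(\delta,F)$, an input $x$, and a condition $(p,P)$. Split $P$ into infinite sets $D_j$ for $j<\delta$, and one further infinite set $P^*$. Run $\Phi$ on $x$, extending $p$ as follows: if the $n$-th query of round $j$ is in $K$ and its type has no value yet, give it the $n$-th element of $D_j$. This yields an extension $(q,P^*)$ such that $\Phi^q(x)$ is defined.

Hence $Y$ is total and amenable, and each $Y$-run is a $p_i$-run for all large $i$. Clearly $Y$ witnesses $\neg\NIN_K$.

Secondly, we verify $\QFDC^{1,1}$. Its matrix has the form $\Phi^Y(n,f,g)=0$. It suffices to show that the conditions $(p,P)$ with one of the following properties are dense.
\begin{enumerate}
\item For some $n,f$, there are no $g$ and extension $(q,Q)$ with $\Phi^q(n,f,g)=0$.
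\item There is $(f_n)_{n\in\N}$ with $\Phi^p(n,f_n,f_{n+1})=0$ for all $n$.
\end{enumerate}
Indeed, if the generic sequence contains a condition as in (a), the antecedent fails in $\MM(Y)$. In case (b), the consequent holds.

Suppose no extension of $(q_0,Q_0)$ satisfies (a), and let $f_0$ be arbitrary. Given $(q_n,Q_n)$ and $f_n$, put $b_n:=\min Q_n$. Choose $f_{n+1}$ and an extension $(q_{n+1},Q_{n+1})$ of $(q_n,Q_n\setminus\{b_n\})$ with $\Phi^{q_{n+1}}(n,f_n,f_{n+1})=0$. By dependent choice, such a sequence exists in $M$. The numbers $b_n$ are distinct, and none is a value of any $q_m$. Hence $(\bigcup_nq_n,\{b_n:n\in\N\})$ extends $(q_0,Q_0)$ and satisfies (b).
\end{proof}

\begin{cor}\label{unprov}
The system $\T^+$ does not prove $\NIN_\gr$.
\end{cor}
\begin{proof}
Let $M$ be a countable elementary submodel of $H(\omega_1)$, and let $K=\gr$.
\end{proof}

\subsection{The injection over Solovay's model}\label{solovay}
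Let $W$ be a countable model of $\ZFC+V=L$, and let $M=W[G]$ be a generic extension by the L\'evy collapse $\Col(\omega,{<}\Ord)$. We call $M$ the \emph{Solovay model over $W$}. Note that $L^M=W$. We use the following standard facts.
\begin{itemize}
\item[(S1)] $M$ satisfies $\ZFC^-+{}$`every set is countable', and the scheme of dependent choice along any of its ordinals.
\item[(S2)] Each real $z\in M$ lies in some $L[g]$, where $g\in M$ is $\Col(\omega,\lambda)$-generic over $L$ for some $\lambda$. Moreover, $L[z]\models\ZFC$. Hence each forcing in $L[z]$ has $L[z]$-generic filters in $M$.
\item[(S3)] For each real $z\in M$, the truth in $M$ of a formula with parameters from $L[z]$ is expressible in $L[z]$, uniformly in $z$. In particular, a real that is definable in $M$ from such parameters lies in $L[z]$.
\end{itemize}
For (S1), the forcing is pretame, so $\ZFC^-$ holds with a predicate for $G$ (see \cite{friedman}), and $G$ defines a global well-order. Items (S2) and (S3) are Solovay's (\cite{solovay}, \cite[\S\S10--11]{kanamori}). His factor lemma concerns only set-sized initial segments of the forcing. It shows that $M$ is again an extension of $L[z]$ by the homogeneous forcing $\Col(\omega,{<}\Ord)$.

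We also need a well-known fact about generic extensions.

\begin{lem}\label{inter}
Let $N_0\subseteq N_1$ be inner models of $\ZFC$, and let $h$ be generic over $N_1$ for a forcing in $N_0$. Then $N_0[h]\cap N_1=N_0$.
\end{lem}
\begin{proof}
A counterexample $a$ of least rank is a subset of $N_0$. Let $\tau\in N_0$ be a name for $a$. Some $s\in h$ forces $\tau=\check a$ over $N_1$. Then $a$ is the set of $b\in N_0$ with $s\Vdash\check b\in\tau$. Forcing for atomic formulas is absolute, so $a\in N_0$.
\end{proof}

The following theorem is the heart of the paper.

\begin{thm}\label{key}
Suppose $K$ is persistently short in $W$. Let $Y$ be generic for $K$ over the Solovay model $M$. Then every $\omega_1$-sequence of numbers in $\MM(Y)$ is definable in $M$. Consequently, $\MM(Y)$ satisfies $\T^++\NINo+\neg\NIN_K$.
\end{thm}
\begin{proof}
We work in $M$. For a real $z$, let $K[z]$ be the class of $K$-types that lie in $L[z]$. By (S2), $(*)$, and persistent shortness, $K[z]$ is a set. It is therefore countable.

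Fix a procedure $\Phi=(\delta,F)$. We show that the conditions $(p,P)$ with one of the following properties are dense.
\begin{enumerate}
\item There are well-orders $w\cong w'$ such that the numbers $\Phi^p(w)$ and $\Phi^p(w')$ are defined and different.
\item For all extensions $(q,Q)$ and $(q',Q')$ and all well-orders $w\cong w'$, the numbers $\Phi^q(w)$ and $\Phi^{q'}(w')$ are equal whenever both are defined.
\end{enumerate}
Suppose no extension of $(p,P)$ satisfies (a). We find an extension satisfying (b).

\smallskip
\emph{First of all, we answer in advance all queries that do not depend on a generic.} Split $P$ into infinite sets $C_j,D_j$ for $j<\delta$, and one further infinite set $P^*$. By (S1), we may choose reals $z_j$ and injections $p_j$, for $j<\delta$, as follows.
\begin{itemize}
\item $L[z_j]$ contains $p$, the parameters of $F$, the splitting of $P$, and $(z_i,p_i)_{i<j}$.
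\item $p_j$ extends $p\cup\bigcup_{i<j}p_i$, has domain $K[z_j]$, and takes its new values in $C_j$.
\end{itemize}
The second item can be arranged since $K[z_j]$ is countable and contains the earlier domains. Put $p^*:=p\cup\bigcup_{j<\delta}p_j$. Then $(p^*,P^*)$ extends $(p,P)$.

\smallskip
\emph{Secondly, we define a test run.} Given a well-order $v$, we run $\Phi$ on $v$ and build an injection $r_v$ at the same time. Treat the queries of round $j$ in order. A query outside $K$ is answered by $0$. A query whose type is in $\dom(p_j)$ is answered by $p_j$. Any other type is called \emph{fresh} and is answered by $r_v$. If $r_v$ is not yet defined at this type, we assign to it the $n$-th element of $D_j$, where $n$ is the index of the query. Let $e(v)$ be the output of this test run.

The part of the test run before round $j$ uses only the $p_i$ with $i<j$. Hence the queries of round $j$ are definable from parameters in $L[z_j,v]$. By (S3) and the absoluteness of $\css$, we obtain that
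\begin{equation}\label{loc}
\text{every type queried in round $j$ lies in $L[z_j,v]$.}
\end{equation}

\emph{Thirdly, we show that $(p^*,P^*)$ satisfies \textup{(b)}.} Let $(q,Q)$ and $(q',Q')$ extend it. Let $w,w'$ have order type $\alpha$, and suppose $\Phi^q(w)$ and $\Phi^{q'}(w')$ are defined. Choose a real $z$ such that $L[z]$ contains $q$, $q'$, and $(z_j)_{j<\delta}$. Let $h:\N\to\alpha$ be generic over $L[z]$ for the forcing of finite injective sequences from $\alpha$. Then $h$ is a bijection, and it induces a well-order $v\cong w$ of $\N$. Note that $L[z_j,v]=L[z_j][h]$.

No fresh type in the test run on $v$ lies in $L[z]$. Indeed, if a type queried in round $j$ lies in $L[z]$, then by \eqref{loc} and Lemma \ref{inter} it lies in
\[
L[z_j][h]\cap L[z]=L[z_j].
\]
It then belongs to $K[z_j]=\dom(p_j)$, so it is not fresh.

Thus $r_v$ and $q$ have disjoint domains. They also have disjoint ranges, since $q$ takes no value in any $D_j$. It follows that $(q\cup r_v,Q)$ is a condition extending $(p,P)$. Since $q$ contains every $p_j$, the test run on $v$ is a run of the oracle $q\cup r_v$. As this condition does not satisfy (a), we have
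\[
\Phi^q(w)=\Phi^{q\cup r_v}(w)=\Phi^{q\cup r_v}(v)=e(v).
\]
The same argument, with the same $v$, gives $\Phi^{q'}(w')=e(v)$. This proves (b), and hence density.

\smallskip
Finally, suppose $\Phi^Y$ is an $\omega_1$-sequence of numbers. Then no condition in the generic sequence satisfies (a), so some condition $(p,P)$ in it satisfies (b). For a well-order $w$, the number $\Phi^Y(w)$ is then the unique $n$ such that $\Phi^q(w)=n$ for some extension $(q,Q)$ of $(p,P)$. This is a definition in $M$. By Replacement, $M$ has no definable injection from its infinite ordinals to $\N$. Hence $\NINo$ holds in $\MM(Y)$, and the rest follows from Theorem \ref{gen}.
\end{proof}

A simpler version of this argument yields the opposite separation.

\begin{thm}\label{opposite}
Let $Y$ be generic for the class of well-orders over a Solovay model $M$. Then $\MM(Y)$ satisfies $\T^++\NINa+\neg\NINo$.
\end{thm}
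\begin{proof}
We identify the types of well-orders with ordinals. Fix $\Phi=(\delta,F)$ and $(p,P)$. Choose $z_j$, $p_j$, and $(p^*,P^*)$ as in the previous proof, except that $p_j$ now extends the earlier injections so as to be defined at all infinite ordinals below $\omega_1^{L[z_j]}$. This is a countable set in $M$ by (S2).

Let $L[z]$ contain all these objects, and let $x\in2^\N$ be Cohen generic over $L[z]$. By induction on $j$ and (S3), the queries of round $j$ in the $p^*$-run on $x$ lie in $L[z_j,x]$. Cohen forcing preserves $\omega_1$, so $p_j$ answers them all. Hence $\Phi^{p^*}(x)$ is defined.

By (S3), this value is forced over $L[z]$ by an initial segment of $x$. All finite modifications of $x$ beyond this segment thus receive the same value. By genericity, every type two functional of $\MM(Y)$ is constant on an infinite sequence of distinct elements of $2^\N$. Since $2^\N$ embeds into $[0,1]$, there is no height function on $[0,1]$.
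\end{proof}

\subsection{The ordinals and the reals}\label{proofA}
We now turn to lower bounds.

\begin{thm}[$\T+\NINo+\neg\NINa$]\label{power}
The model $L$ satisfies $\ZFC$.
\end{thm}
\begin{proof}
By $\neg\NINa$, there is a height function $H$ on $2^\N$. Suppose $2^\N\cap L[z]$ is a proper class for some real $z$. Let $x_\alpha$ be its $\alpha$-th element in the canonical well-order of $L[z]$. The map $\alpha\mapsto x_\alpha$ is second-order definable, so it is an $\omega_1$-sequence. Then $\alpha\mapsto H(x_\alpha)$ contradicts item (b) of Theorem \ref{equiv}. Hence $2^\N\cap L[z]$ is a set for all $z$.

Any $a\in L$ is countable in some $L[z]$, so the subsets of $a$ in $L$ form a set. They all lie in some $L_\gamma$. Thus $L$ satisfies Power Set, in addition to $\ZFC^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
First of all, $\ZFC$ proves that the class of words is short, and hence that it is persistently short. Indeed, a potential type $\phi$ determines the set $X\subseteq\N$ of any word with Scott sentence $\phi$. By homogeneity of the collapse, $X$ lies in the ground model. So there are at most $2^{\aleph_0}$ potential types.

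If $\ZFC$ is consistent, there is a countable $W\models\ZFC+V=L$. Theorems \ref{key} and \ref{opposite} then yield (d). Clearly (d)$\to$(b), and (b)$\to$(c) holds as $\NINa$ implies $\NIN$. Finally, Theorem \ref{power} gives (c)$\to$(a).
\end{proof}

\subsection{Coanalytic classes}\label{proofC}
The next lemma shows that the hypothesis of Theorem \ref{key} is necessary.

\begin{lem}[$\T+\NINo+\neg\NIN_K$]\label{shortlem}
For each real $z$, the $K$-types that lie in $L[z]$ form a set.
\end{lem}
\begin{proof}
Suppose not, and let $(\phi_\alpha)_{\alpha\in\Ord}$ list these types in the canonical well-order of $L[z]$. Let $w$ be a well-order of type $\alpha$. Consider the statement that there are $\beta$ and a sequence $(A_\xi)_{\xi\leq\alpha}$ in $K$ whose Scott sentences lie in $L_\beta[z]$ and increase in the canonical well-order. It is true, and it is $\Sigma_1$ in $z$ and $\alpha$.

By Shoenfield's theorem, we may take $\beta$ countable in $L[z,w]$. Now $\phi_\alpha$ equals or precedes $\css(A_\alpha)$, so it lies in $L_\beta[z]$ and is hereditarily countable in $L[z,w]$. By Shoenfield's theorem again, $L[z,w]$ contains some $A\in K$ with $\css(A)=\phi_\alpha$. Let $F(w)$ be the least such $A$ in $L[z,w]$.

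The map $F$ is second-order definable, and $F(w)\cong F(w')$ iff $w\cong w'$. Composing it with a witness to $\neg\NIN_K$ contradicts $\NINo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $K$ is persistently short in a countable model of $\ZFC$, the same holds in the $L$ of that model, and Theorem \ref{key} applies.

Conversely, work in $\T+\NINo+\neg\NIN_K$. By assumption $\NIN$ fails, so $L\models\ZFC$ by Theorem \ref{power}. For any $\lambda$, there is a $\Col(\omega,\lambda)$-generic $g$ over $L$, since every set is countable. We have $L[g]=L[z]$ for some real $z$. By $(*)$ and Lemma \ref{shortlem}, $K$ is short in $L[g]$. By homogeneity, this is forced over $L$. So $K$ is persistently short in $L$.
\end{proof}

\subsection{Rigidity and Erd\H{o}s cardinals}\label{proofB}
\subsubsection{Shortness from Erd\H{o}s cardinals}
The following lemma is essentially due to Eklof and Shelah (\cite{ES}). We include its short proof.

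\begin{lem}[$\ZFC$]\label{ESlem}
Suppose $\kappa\to(\omega)^{<\omega}_{2^{\aleph_0}}$. Let $A$ be a structure in a countable relational language with $|A|\geq|\kappa|$, and let $X$ contain its domain. Then $\Col(\omega,X)$ forces that $A$ is not rigid.
\end{lem}
\begin{proof}
We may assume that $\kappa\subseteq A$. If the conclusion fails, then by homogeneity $A$ is forced to be rigid. Take a large regular $\theta$, and expand $H(\theta)$ by Skolem functions and constants for $A$ and $X$. The partition relation yields indiscernibles $a_0<a_1<\dots$ below $\kappa$. The shift $a_n\mapsto a_{n+1}$ induces an elementary self-embedding of their Skolem hull that fixes $A$.

Let $N$ be the transitive collapse of the hull, and let $\bar A$ and $\bar X$ be the images of $A$ and $X$. Then $\bar A$ has a non-trivial endomorphism. However, for $g$ generic over $N$ for $\Col(\omega,\bar X)$, the structure $\bar A$ is countable and rigid in $N[g]$. This contradicts $\Sigma^1_1$-absoluteness.
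\end{proof}

For groups, we use two published results. By Silver's theorem (\cite[7.15]{kanamori}), the least $\kappa$ with $\kappa\to(\omega)_2^{<\omega}$ also satisfies $\kappa\to(\omega)_\omega^{<\omega}$. By G\"obel and Shelah \cite[Cor.~5.1]{GS}, if $\lambda$ is an infinite cardinal with $\lambda\not\to(\omega)_2^{<\omega}$, there is a torsion-free abelian group of size $\lambda$ whose endomorphism ring is $\mathbb Z$ in every generic extension.

\begin{thm}[$\ZFC$]\label{erdos}
If $\E$ holds, then $\rig$ and $\ab$ are persistently short. If $\ab$ is persistently short, then $\E$ holds.
\end{thm}
\begin{proof}
Assume $\E$. Let $\lambda$ be infinite, let $g$ be $\Col(\omega,\lambda)$-generic, and take $\kappa$ with $\kappa\to(\omega)^{<\omega}_{2^\lambda}$. Given a name $\dot f$ for a colouring of $[\kappa]^{<\omega}$ by subsets of $\N$, colour $s$ in the ground model by $\{(r,n):r\Vdash n\in\dot f(s)\}$. A homogeneous set for this colouring is homogeneous for $\dot f$. Hence $\kappa\to(\omega)^{<\omega}_{2^{\aleph_0}}$ holds in $V[g]$.

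Let $\phi\in V[g]$ be a potential $K$-type, where $K$ is $\rig$ or $\ab$. After collapsing $X:=\trcl\{\phi\}$, we have $\phi=\css(A)$ with $A\in K$. There is a tuple $a$ such that $A$ becomes rigid when $a$ is named: take the empty tuple for $\rig$, and any non-zero element for $\ab$.

The map sending $b\in A$ to the Scott formula of $(a,b)$ is then injective. It transports $(A,a)$ to a structure $(A^*,a^*)$ on a subset of $X$. This structure depends only on $\phi$ and the Scott formula of $a$, which both lie in $V[g]$. By homogeneity, $(A^*,a^*)\in V[g]$. Lemma \ref{ESlem} gives $|A^*|<|\kappa|$ in $V[g]$. Since $\phi=\css(A^*)$, there are only set many such $\phi$.

Now suppose that $\E$ fails at $\gamma\geq\omega$, and let $g$ be $\Col(\omega,\gamma)$-generic. In $V[g]$, no $\kappa$ satisfies $\kappa\to(\omega)_\omega^{<\omega}$, so no $\kappa$ satisfies $\kappa\to(\omega)_2^{<\omega}$. Hence the G\"obel--Shelah groups exist there in every infinite cardinality $\lambda$. Their Scott sentences are potential $\ab$-types. Even when such a group is made countable, its only automorphisms are $\pm1$, so its elements have $\lambda$ many Scott formulas. Thus $\ab$ is not short in $V[g]$.
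\end{proof}

\subsubsection{Erd\H{o}s cardinals from a non-implication}
Without these cardinals, every graph can be canonically coded by a rigid one.

\begin{thm}[$\T$]\label{reduction}
If $\E$ fails in $L$, then $\NIN_\gr$ implies $\NIN_\rig$.
\end{thm}
\begin{proof}
Suppose $\E$ fails in $L$ at $\gamma$, and fix an injection $\iota:\gamma\to\N$, coded by a real $z$. For each $\alpha$, let $f_\alpha$ be the $L$-least colouring $[\alpha]^{<\omega}\to\gamma$ without an infinite homogeneous set in $L$. It has no such set in the universe either.

Given a graph $G$, put $\phi:=\css(G)$ and $\alpha:=\operatorname{rank}(\phi)+\omega$, and consider the transitive set $X:=\trcl\{\phi\}\cup\alpha$. Equip $X$ with $\in$, the predicate $\{\phi\}$, the graph of the rank function, and, for all $n\geq1$ and $m$, the set of increasing $n$-tuples $s$ from $\alpha$ with $\iota(f_\alpha(s))=m$. Let $A_G$ be the expansion of this structure by all relations that are first-order definable without parameters. An isomorphism between transitive sets is the identity, so $A_G\cong A_{G'}$ iff $G\cong G'$.

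We claim that $A_G$ is rigid. An endomorphism $j$ is an elementary embedding, and it is strictly increasing on $\alpha$. Suppose $j$ moves an ordinal. Let $\alpha_0$ be the least one, and put $\alpha_n:=j^n(\alpha_0)$, an increasing sequence. We follow Silver's argument from \cite{silver}. Let $\psi$ be a formula and $u$ a tuple of $\alpha_n$'s. As $j$ fixes all ordinals below $\alpha_0$, we have $(\forall\vec\xi<\alpha_0)[\psi(\vec\xi,u)\leftrightarrow\psi(\vec\xi,j(u))]$. Applying $j^l$ gives
\begin{equation}\label{shift}
(\forall\vec\xi<\alpha_l)\big[\psi(\vec\xi,j^l(u))\leftrightarrow\psi(\vec\xi,j^{l+1}(u))\big].
\end{equation}
Any increasing $n$-tuple of $\alpha_i$'s other than $(\alpha_0,\dots,\alpha_{n-1})$ has the form
\[
(\alpha_0,\dots,\alpha_{l-1},j^{l+1}(u))
\]
for some $l<n$ and some tuple $u$ of $\alpha_i$'s. By \eqref{shift}, replacing $j^{l+1}(u)$ by $j^l(u)$ preserves its colour, while the sum of the indices decreases. Hence $\{\alpha_n:n\in\N\}$ is homogeneous for $f_\alpha$, a contradiction.

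So $j$ fixes all ordinals and therefore preserves ranks. Suppose $x$ has least rank with $j(x)\ne x$. Every element $y$ of $x$ or of $j(x)$ has smaller rank and is fixed. Thus $y\in x$ iff $y\in j(x)$, a contradiction. This proves the claim.

Finally, $A_G$ lies in $L[z,G]$ and is countable there. Let $F(G)$ be its least copy with domain $\N$ in $L[z,G]$. By Lemma \ref{coding}, the second-order definable map $G\mapsto\Gamma(F(G))$ sends graphs to rigid graphs, and it preserves and reflects isomorphism. Composing it with a witness to $\neg\NIN_\rig$ yields $\neg\NIN_\gr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
By Corollary \ref{easy}, Theorem \ref{C} applies to $\rig$ and $\ab$. With Theorem \ref{erdos}, it yields (a)$\to$(c) and (a)$\leftrightarrow$(d). We have (c)$\to$(b) because $\NINo$ implies $\NIN_\gr$.

For (b)$\to$(a), work in $\T+\NIN_\gr+\neg\NIN_\rig$. By Theorem \ref{reduction}, $L$ satisfies $\ZFC^-+\E$. If $\kappa\to(\omega)^{<\omega}_\gamma$, then $\kappa$ does not inject into $\gamma$, so $L$ has no largest cardinal. By condensation, all constructible subsets of an infinite $\gamma$ lie in $L_{\gamma^+}$, where $\gamma^+$ is computed in $L$. Hence $L\models\ZFC+\E$.
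\end{proof}

\begin{cor}\label{weaker}
If $\ZFC$ is consistent, then $\T^++\NIN_\rig$ does not prove $\NIN$.
\end{cor}
\begin{proof}
Take $W\models\ZFC+V=L$ without inaccessible cardinals, so that $\E$ fails in $W$. Theorem \ref{key} for words gives a model of $\T^++\NINo+\neg\NIN$ whose $L$ is $W$. This model satisfies $\NIN_\gr$, and hence $\NIN_\rig$ by Theorem \ref{reduction}.
\end{proof}

We finish by pointing out two limits of our results.

\begin{rem}[Stronger recursion and stronger cardinals]\label{limit}
First of all, let $Y:2^\N\to\N$ be an injection, and define $i(\alpha):=Y(\{i(\beta):\beta<\alpha\})$. Then $i$ is injective on $\omega_1$. Indeed, if $\beta$ is least with $i(\beta)=i(\alpha)$ for some $\alpha<\beta$, then the two arguments of $Y$ coincide, although only one of them contains $i(\alpha)$. Hence $\NINo$ does imply $\NIN$ once functionals can be defined by recursion, with third-order parameters, along a well-order that is \emph{part of the input}. Our theorems concern the customary systems of higher-order RM between $\T$ and $\T^+$, and they do not extend to systems with this stronger form of recursion.

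Secondly, persistent shortness passes down to $L$. Theorem \ref{C} therefore only produces hypotheses that are compatible with $V=L$. We do not know whether some non-implication between natural theorems of $\Z_2^\Omega$ has the strength of $0^\#$ or of a measurable cardinal.
\end{rem}

\end{document}
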